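\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\GX}{{\cal G}_X}
\newcommand{\GY}{{\cal G}_Y}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Blockwise Matrix Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Doerr, Friedrich, Klein and Osbild proved that a real $m\times n$ matrix can be
rounded in time $O(mn\log(mn))$ so that the total and all initial row and column
sums change by less than one. We give a short, self-contained proof without
binary expansions, error estimates or dynamic trees. It is the classical
existence proof by cycle cancelling, carried out in square blocks of doubling
side length. A finished block shrinks to the size of its perimeter, so quadratic
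work on it costs no more than its area.

The same proof yields exactly unbiased roundings of arbitrary real matrices.
One further lemma lowers the runtime to the optimal $O(mn)$.
\end{abstract}

\section{Introduction}

This paper is about rounding a table of real numbers while keeping track of its
running sums in both directions. We give a simple proof that this can be done
quickly and with errors below one.

Throughout, $m$ and $n$ are positive integers, and $[a..b]$ is the set of
integers from $a$ to $b$. To \emph{round} a number $x$ is to replace it by
$\lfloor x\rfloor$ or $\lceil x\rceil$. A matrix is rounded entry by entry. The
following is the main result of Doerr, Friedrich, Klein and Osbild~\cite{DFKO}.

\begin{theorem}\label{tmain}
  There is a deterministic algorithm with runtime $O(mn\log(mn))$ that rounds
  any $X\in[0,1)^{m\times n}$ to a matrix $Y\in\{0,1\}^{m\times n}$ with
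  \begin{align*}
    \bigg|\sum_{j=1}^b (x_{ij}-y_{ij})\bigg| &< 1
      &&\text{for all } i\in[1..m],\ b\in[1..n],\\
    \bigg|\sum_{i=1}^b (x_{ij}-y_{ij})\bigg| &< 1
      &&\text{for all } j\in[1..n],\ b\in[1..m],\\
    \bigg|\sum_{i=1}^m\sum_{j=1}^n (x_{ij}-y_{ij})\bigg| &< 1.
  \end{align*}
\end{theorem}

\noindent
The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:block}. It quotes
no result, and its only subroutine is finding a cycle by graph search. Since the
input is real, we charge unit time for additions, subtractions, comparisons and
integer parts. Section~\ref{sec:precision} shows that, as in~\cite{DFKO}, one
can also work with just $O(\log(mn))$ digits of each entry.

\subsection{Baranyai's Rounding Lemma and the Bitwise Proof}

For complete rows and columns, such roundings go back to
Bacharach~\cite{bacharach}, Baranyai~\cite{baranyai}, and Causey, Cox and
Ernst~\cite{causey}. Baranyai needed them to factorize complete hypergraphs. In
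statistics they are called controlled roundings and protect confidential counts.
Theorem~\ref{tmain} adds control of the initial intervals and a near-linear
runtime.

The proof in~\cite{DFKO} pads the matrix to make its row and column sums
integral, and solves the half-integral case by two-coloring an auxiliary graph.
General entries are truncated and then rounded digit by digit, following Beck
and Spencer~\cite{beckspencer}. The truncation pushes the resulting error bound
above one. To recover the strict inequalities, the proof quotes a sharpening of
the Beck--Spencer method due to Doerr~\cite{doerr}. In our proof no controlled
sum ever moves past an integer, so there are no errors to add up.

\subsection{Unbiased Rounding}

In statistical applications one wants the rounded table to be correct on average.

\begin{definition}
  A random variable $y$ is a \emph{randomized rounding} of $x\in\R$ if it takes
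  values in $\{\lfloor x\rfloor,\lceil x\rceil\}$ and $E(y)=x$.
\end{definition}

\noindent
Thus $y=\lfloor x\rfloor+1$ with probability $x-\lfloor x\rfloor$. In
Section~\ref{sec:unbiased} we prove the following, counting the toss of a coin
of given bias as one step.

\begin{theorem}\label{tunbiased}
  Given $X\in[0,1)^{m\times n}$, one can generate in time $O(mn\log(mn))$ a
  random matrix $Y$ whose entries, initial row sums, initial column sums and
  total are randomized roundings of those of $X$. If the entries of $X$ have at
  most $\ell$ binary digits, this can also be done in time $O(mn\ell)$ with fair
  coins.
\end{theorem}

\noindent
The second statement is the randomized theorem of~\cite{DFKO}. For arbitrary
real entries, the method there incurs a small additional error in the sums.
Doerr and Klein~\cite{doerrklein} treat entries with common denominator $q$ in
expected time $O(mnq^2)$.

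Our approach also removes the logarithm, as we show in Section~\ref{sec:linear}.

\begin{theorem}\label{tlinear}
  Theorems~\ref{tmain} and~\ref{tunbiased} hold with $O(mn)$ in place of
  $O(mn\log(mn))$.
\end{theorem}

\subsection{Two-way Rounding and Flow Rounding}

Knuth~\cite{knuth} used integer flows to round a sequence with respect to two
orderings at once. This gives the roundings of Theorem~\ref{tmain} in time
$O((mn)^2)$. Our network, with one edge for each controlled sum, is the standard
one for two laminar families; see Budish, Che, Kojima and Milgrom~\cite{budish}.
Rounding by cancelling cycles is standard too, as is its unbiased version; see
Cox~\cite{cox} and Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{gandhi}.

On this route the difficulty is the runtime, which is quadratic if cycles are
cancelled naively. The closest earlier work is by Kang and Payor~\cite{kangpayor},
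who round a circulation in time $O(|E|\log|V|)$ using the dynamic trees of
Sleator and Tarjan~\cite{sleator}. Applied to the network below, this also
proves Theorem~\ref{tmain} and the first part of Theorem~\ref{tunbiased}.

Our contribution is to replace that data structure by a count of degrees
(Lemma~\ref{lshrink}), using the fact that the network lies on a grid. The order
in which we treat the grid is George's nested dissection~\cite{george}.
Compressing a forest to the size of its boundary is familiar from work on
dynamic minimum spanning trees~\cite{eppstein,egis}, as is the batching in
Section~\ref{sec:linear}. We know of no earlier use of this combination for
matrix rounding, and of no earlier proof of Theorem~\ref{tlinear}.

\section{Preliminaries}
\label{sec:prelim}

In this section we restate the problem in terms of a graph. By a \emph{network}
we mean a directed multigraph of maximum degree at most three, with a real value
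on each edge, in which the \emph{excess} (inflow minus outflow) of every vertex
is an integer. Degrees, paths and cycles ignore directions, and a loop
contributes two to the degree. A \emph{rounding} of a network rounds all values
without changing any excess.

We build a network $\GX$ on the grid $[1..m+1]\times[1..n+1]$. Each position
$(i,j)$ holds two vertices $r_{ij}$ and $c_{ij}$, which are identified if $i=m+1$
or $j=n+1$. For $i\in[1..m]$ and $j\in[1..n]$ there are the following edges;
see Figure~\ref{fig:network}.
\begin{center}
\begin{tabular}{r@{$\;\to\;$}l@{\qquad}l}
  \multicolumn{2}{c}{edge} & value\\\hline
  $r_{ij}$      & $c_{ij}$      & $x_{ij}$\\
  $r_{i,j+1}$   & $r_{ij}$      & $x_{i1}+\dots+x_{ij}$\\
  $c_{ij}$      & $c_{i+1,j}$   & $x_{1j}+\dots+x_{ij}$\\
  $r_{i+1,n+1}$ & $r_{i,n+1}$   & total of the first $i$ rows\\
  $c_{m+1,j}$   & $c_{m+1,j+1}$ & total of the first $j$ columns
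\end{tabular}
\end{center}
Two distinct positions are joined by one edge if they are neighbors in the grid,
and by none otherwise. Clearly $\GX$ can be built in time $O(mn)$.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9,v/.style={circle,draw,inner sep=1.6pt}]
  \foreach \i in {1,2} { \foreach \j in {1,2,3} {
    \node[v] (r\i\j) at (1.8*\j,-1.4*\i) {};
    \node[v,fill=black] (c\i\j) at (1.8*\j+0.6,-1.4*\i-0.6) {};
    \draw[->,thick] (r\i\j) -- (c\i\j); } }
  \foreach \i in {1,2,3} { \node[v,fill=gray] (r\i4) at (7.2,-1.4*\i) {}; }
  \foreach \j in {1,2,3} { \node[v,fill=gray] (c3\j) at (1.8*\j+0.6,-4.2) {}; }
  \node[v,fill=gray] (c34) at (7.2,-4.2) {};
  \foreach \i/\k in {1/2,2/3} {
    \draw[->] (r\k4) -- (r\i4);
    \foreach \j/\l in {1/2,2/3,3/4} {
      \draw[->] (r\i\l) -- (r\i\j);
      \draw[->] (c\i\j) -- (c\k\j); } }
  \foreach \j/\l in {1/2,2/3,3/4} { \draw[->] (c3\j) -- (c3\l); }
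  \draw[dashed] (1.3,-0.95) rectangle (4.8,-3.8);
\end{tikzpicture}
\caption{The network $\GX$ of a $2\times3$ matrix. The $r_{ij}$ are white, the
$c_{ij}$ black, and identified vertices gray. Diagonal edges carry the entries.
The dashed line surrounds a block of side length two.}
\label{fig:network}
\end{figure}

\begin{lemma}\label{lnetwork}
  $\GX$ is a network. Each of its roundings has the form $\GY$, where $Y$ is a
  rounding of $X$ that satisfies the inequalities of Theorem~\ref{tmain}.
\end{lemma}

\begin{proof}
  At position $(m+1,n+1)$, the total of $X$ flows in and out. At every other
  vertex, zero excess says that a running sum equals its last term plus the
  preceding running sum, if there is one. So all excesses are zero and all
  degrees are at most three.

  A rounding of $\GX$ obeys the same recurrences. Hence it equals $\GY$, where
  $y_{ij}$ is its value on $r_{ij}\to c_{ij}$. Each inequality of
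  Theorem~\ref{tmain} now says that the value of one edge has changed by less
  than one.
\end{proof}

\section{Blockwise Rounding}
\label{sec:block}

We round $\GX$ by reducing it to the empty network. We first describe the
reductions and then an order in which they are cheap.

\subsection{The Cycle Cancelling Method}
\label{sec:reductions}

We may reverse an edge at any time if we also negate its value. Whenever a value
is an integer, initially or later, we keep it as final and delete the edge. We
delete isolated vertices as well. Excesses remain integral, so no vertex can be
left with a single non-integral edge. Thus \emph{every vertex has degree two or
three}. There are two reductions.

\begin{description}
\item[Cancelling a cycle.]
  Direct its edges consistently, and raise all their values by the least amount
  that makes one of them an integer. This changes no excess, moves no value past
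  an integer, and causes at least one edge to be deleted.

\item[Bypassing a vertex $v$ of degree two.]
  If $v$ has a loop, cancel it. Otherwise direct its edges as $u\to v\to w$,
  where possibly $u=w$. Their values are $a$ and $a+z$ with $z\in\Z$. Replace
  $v$ and both edges by one edge $u\to w$ of value $a$. When this edge has been
  rounded to $a'$, give the old edges the values $a'$ and $a'+z$.
\end{description}

\noindent
In both cases we obtain a network, and any rounding of it gives a rounding of
the previous one. So once the network is empty, we get a rounding of the original
by going through the steps backwards. This takes no longer than performing them.

An edge \emph{leaves} a vertex set $B$ if exactly one of its ends is in $B$. The
reductions create no vertices and \emph{never increase the number of edges
leaving any set}: if a new edge $uw$ leaves $B$, then so did $uv$ or $vw$.

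\subsection{Shrinking a Block}

\begin{lemma}\label{lshrink}
  Let $B$ be a set of $k$ vertices that is left by at most $d$ edges. In time
  $O(k^2)$ we can reduce the network so that at most $d$ vertices of $B$ remain.
\end{lemma}

\begin{proof}
  While there is a cycle inside $B$, find one by graph search and cancel it. At
  most $3k/2$ edges lie inside $B$, so this happens $O(k)$ times and takes time
  $O(k)$ each.

  Suppose that $B$ now has $p$ vertices, of which $t$ have degree three. The
  edges inside $B$ form a forest, so there are at most $p$ of them. Summing the
  degrees in $B$ gives
  \[ 2p+t\;\le\;2p+d. \]
  Finally, bypass all vertices of degree two in $B$. This changes no other
  degree, so $t\le d$ vertices of $B$ remain.
\end{proof}

\subsection{Final Result}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{tmain}]
  Put $M=m+1$ and $N=n+1$. By transposing, we may assume $M\le N$. Starting from
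  $\GX$, perform the following round for $s=1,2,4,\dots$, ending with the first
  $s\ge N$.
  \begin{quote}
    Cut the grid into blocks after every $s$-th row and every $s$-th column.
    Apply Lemma~\ref{lshrink} to the remaining vertices of each block in turn.
  \end{quote}
  The last round has a single block, which no edge leaves. It therefore empties
  the network, and Lemma~\ref{lnetwork} gives the required matrix $Y$.

  For the runtime, fix a round and let $h=\min\{s,M\}$. At most $4h$ edges leave
  a block. Indeed, in $\GX$ at most $s$ edges cross each side, and for $s\ge M$
  only the left and right sides are crossed, by at most $M$ edges each. The
  reductions preserve the bound $4h$. By Lemma~\ref{lshrink}, each block thus
  ends the round with at most $4h$ vertices, which we keep in a list.

  A block is the union of at most four blocks of the previous round (for $s=1$,
  it has at most two vertices). So it starts the round with at most $16h$
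  vertices and is processed in time $O(h^2)$. Since $s<2N$, the number of blocks
  is
  \begin{equation}\label{eq:blocks}
    \Big\lceil\frac Ms\Big\rceil\Big\lceil\frac Ns\Big\rceil
    \;\le\;\frac{2M}{h}\cdot\frac{2N}{s}.
  \end{equation}
  As $h\le s$, each of the $O(\log N)$ rounds takes time $O(mn)$.
\end{proof}

\section{Unbiased Rounding}
\label{sec:unbiased}

To remove the bias, we only change how a cycle is cancelled. Direct it
consistently. Let $\alpha>0$ be the least amount by which its values must be
raised to make one of them an integer, and $\beta>0$ the least amount by which
they must be lowered. Raise them by $\alpha$ with probability
$\beta/(\alpha+\beta)$, and lower them by $\beta$ otherwise. This is the rule
of~\cite{cox,gandhi}.

\begin{proof}[Proof of Theorem~\ref{tunbiased}]
  Section~\ref{sec:block} applies to every outcome of the coin tosses, so we
  always obtain a rounding $\GY$ of $\GX$ in time $O(mn\log(mn))$. At any moment,
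  undoing the bypasses and reversals made so far assigns a current value to each
  edge of $\GX$. A cancellation changes this value by $0$ or $\pm1$ times the
  amount added on the cycle, where the factor is fixed before the coin is tossed.
  Given the past, the amount added has mean
  \[ \frac{\beta}{\alpha+\beta}\,\alpha-\frac{\alpha}{\alpha+\beta}\,\beta=0. \]
  The number of steps is bounded, so the expected final value of every edge of
  $\GX$ is its initial value. This proves the first statement.

  For the second, we use the known bitwise argument~\cite{cohen,DFKO}, which is
  brief in $\GX$. Suppose that all values are multiples of $2^{-t}$, where
  $t\ge1$. Excesses are integers, so each vertex meets an even number of odd
  multiples, hence none or two. These edges therefore form disjoint cycles.
  Direct each cycle consistently, and let a fair coin decide whether to add
  $2^{-t}$ or $-2^{-t}$ to all its values. This takes time $O(mn)$, preserves
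  excesses and expectations, moves no value past an integer, and makes all values
  multiples of $2^{-t+1}$. Doing so for $t=\ell,\dots,1$ rounds $\GX$ without
  bias.
\end{proof}

\section{Refinements}

The two additions in this section are not needed for the proofs above.

\subsection{Linear Time}
\label{sec:linear}

Any saving in the exponent of Lemma~\ref{lshrink} makes the cost of the rounds
decrease geometrically. We get one by cancelling cycles in batches.

\begin{lemma}\label{lbatch}
  Lemma~\ref{lshrink} holds with runtime $O(k^{3/2})$, for deterministic and for
  random cancelling.
\end{lemma}

\begin{proof}
  Only the cancelling of the cycles inside $B$ took more than linear time. Let
  $q=\lceil\sqrt k\,\rceil$. In the subgraph induced by $B$, choose a spanning
  forest and $q$ further edges, or all further edges if there are fewer. We show
  how to cancel cycles among the chosen edges until none is left, in total time
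  $O(k)$. The number of edges outside a spanning forest then drops by at least
  $q$ or to zero, so $O(\sqrt k)$ such batches suffice.

  In a copy of the chosen subgraph, repeatedly remove vertices of degree at most
  one. This destroys no cycle. If $p$ vertices remain, then at most $p+q$ edges
  do, so at most $2q$ vertices have degree three. The copy thus consists of at
  most $3q$ paths (possibly closed) between these vertices and at most $q$
  components that are cycles. Call these paths and cycles \emph{strands}. Every
  cycle of chosen edges is a union of strands.

  Direct each strand consistently and treat it as a single edge. Store how far
  its values can be raised, and how far lowered, until one becomes an integer.
  Store also the amount added so far. A cycle of strands can then be found and
  cancelled in time $O(q)$. Afterwards at least one of its strands contains an
  integral value, and we discard all such strands. After at most $4q$
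  cancellations no cycle is left, and we add the stored amounts to the edges of
  the network. The batch takes time $O(k+q^2)=O(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tlinear}]
  By Lemma~\ref{lbatch} and~\eqref{eq:blocks}, the round with side length $s$
  takes time $O(h^{3/2}MN/(hs))=O(mn/\sqrt s)$. The sum over $s=1,2,4,\dots$ is
  $O(mn)$.
\end{proof}

\subsection{Finite Precision}
\label{sec:precision}

The deterministic algorithm can avoid exact real arithmetic by choosing the
direction of each cancellation according to a linear objective, as in costed
flow rounding~\cite{cohen,kangpayor}. Let $\ell=\lceil\log_2(5m^2n^2)\rceil$ and
$\delta=mn2^{-\ell}$. Truncate all entries to $\ell$ binary digits. This lowers
each value of $\GX$ by less than $\delta$. Call an edge \emph{critical} if its
new value has fractional part greater than $1-\delta$. A rounding of the new
value can differ from the true value by one or more only if the edge is critical
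and is rounded down.

Let $D$ be the sum of the distances from the critical values to their ceilings.
There are at most $5mn$ edges, so initially $D<5mn\delta\le1$. Give critical
edges weight one and all others weight zero. Negate the weight of an edge when
reversing it, and add the two weights in a bypass. Cancel a cycle upwards if its
total weight is nonnegative, and downwards otherwise. Then $D$ never increases.
It ends as a nonnegative integer, hence as zero, so all critical edges are
rounded up. In Lemma~\ref{lbatch}, each strand also stores its total weight.
Thus the rounding of Theorem~\ref{tmain} can be computed with $O(mn)$ operations
on numbers of $O(\log(mn))$ bits.

\end{document}
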